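# Cellular resolutions from arbitrary permutohedral subdivisions, with converses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dochtermann, Joswig and Sanyal showed that regular mixed subdivisions of dilated simplices give minimal resolutions of type and cotype ideals, and asked whether regularity is needed. We prove that every subdivision of a polytope into generalized permutohedra supports a cellular resolution, for every monotone labeling, and that its dual complex does too. This answers their question for all mixed subdivisions and all four ideals. We also determine exactly when the coordinate labeling gives a minimal resolution, and prove two converses. Fine mixed subdivisions are the only subdivisions of Newton polytopes that support linear resolutions. Triangulations of a product of two simplices correspond bijectively to the multilinear lifts of a power of the maximal ideal that have a linear resolution.

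## 1. Introduction

Fix a field $\Bbbk$. For $A\subseteq[d]$ write $x(A)=\sum_{j\in A}x_j$ and $\Delta_A=\operatorname{conv}\{e_j:j\in A\}$, and put $\Delta=\Delta_{[d]}$. A *root* is a vector $e_i-e_j$ with $i\ne j$. A *subdivision* of a polytope $P\subset\mathbb R^d$ is a finite polyhedral complex $\Sigma$ with union $P$. We identify it with its poset of nonempty cells.

A *labeling* assigns a vector $m(v)\in\mathbb N^s$ to each vertex. A cell $\sigma$ gets the coordinatewise maximum $m(\sigma)$ of the labels of its vertices. If the vertices lie in $\mathbb N^d$, the *coordinate labeling* is $a(v)=v$.

We use the Bayer–Sturmfels criterion [BS]. A labeled regular CW complex supports a free resolution of the ideal $\langle y^{m(v)}\rangle$ if and only if, for every $b$, the subcomplex of cells with label $\le b$ is empty or $\Bbbk$-acyclic. The resolution is minimal if and only if no cell has the same label as one of its facets.

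For nonempty $G_1,\dots,G_n\subseteq[d]$ let $P_G=\Delta_{G_1}+\dots+\Delta_{G_n}$. A *mixed subdivision* of $P_G$ is a subdivision together with expressions
$$\sigma=\Delta_{A_1(\sigma)}+\dots+\Delta_{A_n(\sigma)},\qquad \emptyset\ne A_k(\sigma)\subseteq G_k,$$
such that $A_k(\tau)\subseteq A_k(\sigma)$ whenever $\tau\subseteq\sigma$. This is equivalent to the usual requirement that cells intersect summand by summand. The subdivision is *fine* if all these sums are direct, that is, $\dim\sigma=\sum_k(|A_k(\sigma)|-1)$.

The *fine type* of $\sigma$ is the indicator vector of $\{(k,j):j\in A_k(\sigma)\}$, and its *coarse type* is $a(\sigma)$. The *cotypes* are obtained by subtracting these from the corresponding vectors for $(G_1,\dots,G_n)$.

The *dual complex* $\Sigma^*$ is the regular CW complex formed by the dual blocks of the interior cells of $\Sigma$, meaning those not contained in the relative boundary of $P$. For a regular mixed subdivision of $n\Delta$, it is the bounded complex of the corresponding tropical hyperplane arrangement.

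### Previous results

* Dochtermann, Joswig and Sanyal [DJS] treated **regular** mixed subdivisions of $n\Delta$. They proved that $\Sigma$ minimally resolves the two type ideals and that $\Sigma^*$ minimally resolves the two cotype ideals. In [DJS, §7] they ask whether arbitrary mixed subdivisions support resolutions.
* Dochtermann, Fink and Sanyal (as reported in [No]) and Almousa, Dochtermann and Smith [ADS] extended the theory to **regular** mixed subdivisions of $P_G$.
* Norén [No] removed regularity for **fine** mixed subdivisions of $P_G$ and the **coarse type** ideal. His method also covers certain other polytopes. It resolves the ideal of all lattice points of $P$, so it does not cover mixed subdivisions in which some lattice point is not a vertex.

### New results

Call $\Sigma$ *permutohedral* if each of its edges is parallel to a root. Equivalently, every cell is a generalized permutohedron. Then $x([d])$ is constant on $P$, so $\dim P\le d-1$.

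A function $f$ on the vertices is *$j$-monotone* if $f(u)\le f(v)$ for every edge $uv$ with $u_j\le v_j$. A labeling is *monotone* if each of its coordinates is $j$-monotone for some $j$. We fix such a $j$ for each coordinate and call it the *colour* of that coordinate. The coordinate labeling is monotone.

**Theorem A.** *Let $\Sigma$ be any permutohedral subdivision, with a monotone labeling $m$.*

1. *For every $b$, each of the posets $\Sigma_{\le b}=\{\sigma:m(\sigma)\le b\}$ and $\Sigma_{\ge b}=\{\sigma:m(\sigma)\ge b\}$ is empty or acyclic over $\mathbb Z$.*
2. *$\Sigma$ supports a cellular resolution of $\langle y^{m(v)}:v\text{ a vertex}\rangle$.*
3. *Let $u\in\mathbb N^s$ be an upper bound for the labels. Then $\Sigma^*$, labeled by $u-m$, supports a cellular resolution of $\langle y^{u-m(\pi)}:\pi\text{ a maximal cell}\rangle$.*

The subdivision need not be regular, fine or mixed. For example, all polymatroid subdivisions are included. Theorem A answers the question of [DJS] in full.

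**Corollary B.** *Every mixed subdivision $\Sigma$ of every $P_G$ supports minimal resolutions of its fine and coarse type ideals, and $\Sigma^*$ supports minimal resolutions of its fine and coarse cotype ideals.*

Mixed subdivisions of $n\Delta$ correspond to tropical oriented matroids [AD, Ho], and those of $P_G$ to generalized tropical oriented matroids [JYYZ]. Corollary B therefore applies to all of these, realizable or not.

For the coordinate labeling, minimality is decided by the two-dimensional cells.

**Theorem C.** *Let $\Sigma$ be a permutohedral subdivision with vertices in $\mathbb N^d$. The resolution given by the coordinate labeling is minimal if and only if no cell is a translate of*
$$-(\alpha\Delta_{\{i,j,k\}}+\beta\Delta_{\{j,k\}}),\qquad \alpha>0,\ \beta\ge0,\ i,j,k\text{ distinct}.$$

The last two theorems are converses. The first makes no assumption on the shapes of the cells.

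**Theorem D.** *Let $\Sigma$ be any subdivision of a polytope, with all vertices of $\Sigma$ in $\mathbb N^d$ and of coordinate sum $n\ge1$. The coordinate labeling gives a linear resolution if and only if $\Sigma$ underlies a fine mixed subdivision of some $P_G$. The ideal resolved is then $\prod_k\langle y_j:j\in G_k\rangle$.*

The "if" direction is Norén's theorem, and the "only if" direction is new. Thus, among monomial ideals with linear resolution, exactly the products of monomial primes are minimally resolved by a subdivision of their Newton polytope. The subdivisions of $n\Delta$ that minimally resolve $\mathfrak m^n=\langle y_1,\dots,y_d\rangle^n$ are exactly the fine mixed ones.

Call $\mathcal T\subseteq[d]^n$ a *lift* if $t\mapsto e_{t_1}+\dots+e_{t_n}$ is a bijection from $\mathcal T$ to $n\Delta\cap\mathbb Z^d$. Put $J_{\mathcal T}=\langle y_{1t_1}\cdots y_{nt_n}:t\in\mathcal T\rangle$. Under $y_{kj}\mapsto y_j$, its generators map bijectively to those of $\mathfrak m^n$.

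**Theorem E.** *Taking fine type ideals is a bijection from the fine mixed subdivisions of $n\Delta$ to the ideals $J_{\mathcal T}$, with $\mathcal T$ a lift, that have a linear resolution.*

By the Cayley trick (see [Sa]), this is a purely algebraic description of all triangulations of $\Delta_{[n]}\times\Delta_{[d]}$.

**Example.** Cut $4\Delta_{[3]}$ along $x_1=3$, $x_2=2$ and $x_3=2$. This gives three triangles and the pentagon with vertices $310,220,022,202,301$. By Theorems A and C, this subdivision minimally resolves
$$\langle y_1^4,\ y_1^3y_2,\ y_1^3y_3,\ y_1^2y_2^2,\ y_1^2y_3^2,\ y_2^4,\ y_2^2y_3^2,\ y_3^4\rangle,$$
with Betti numbers $8,11,4$. It is not a mixed subdivision. Indeed, the pentagon's edge maximizing $x_2$ is longer than its edge minimizing $x_2$, which cannot happen in a sum of faces of $\Delta_{[3]}$.

**The edge condition is sharp.** No further direction in the hyperplane $x([d])=0$ can be allowed in Theorem A. Let $w\neq 0$ be an integer vector in this hyperplane that is not parallel to a root. Choose $i,j$ with $w_i>0>w_j$ and put $r=e_j-e_i$. In the parallelogram with vertices $0,w,r,w+r$, the vertices that are $\le\max(0,w+r)$ are just the two opposite vertices $0$ and $w+r$. So no translate of this parallelogram supports a resolution with the coordinate labeling.

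**Methods.** Theorem A combines a sweep in the style of piecewise linear Morse theory [BB] with the Mayer–Vietoris argument behind the topological Helly theorem. These replace tropical convexity, which requires a height function. Standard facts about order complexes, including Quillen's fibre lemma, can be found in [Bj].

## 2. Sweeping a subdivision

In this section $\Sigma$ is any subdivision of a polytope $P$, and $h$ is a linear function, called height. Let $\sigma^-$ and $\sigma^+$ be the faces of $\sigma$ on which $h$ is minimal and maximal. A cell is *horizontal* if $h$ is constant on it. For $W\subseteq\Sigma$ and a face $F$ of $P$, let $W|F$ be the set of cells of $W$ contained in $F$.

**Lemma 1.** *Let $\tau$ be a horizontal cell of height $c<\max_Ph$. Then the posets*
$$\operatorname{Up}(\tau)=\{\sigma\supsetneq\tau:\max\nolimits_\sigma h>c\},\qquad \operatorname{Asc}(\tau)=\{\sigma\supsetneq\tau:\sigma^-=\tau\}$$
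*are nonempty and contractible. Moreover, $\operatorname{Asc}(\tau)$ is the face poset of a polytopal complex.*

*Proof.* For $\sigma\supseteq\tau$, let $C_\sigma$ be the tangent cone of $\sigma$ at a relative interior point of $\tau$, modulo the linear space parallel to $\tau$. These pointed cones form a fan. Its support is the corresponding tangent cone $C$ of $P$, which is convex. The function $h$ induces a linear function on $C$ that is positive somewhere.

The slice $C\cap\{h=1\}$ is therefore a nonempty convex set. It is subdivided into pointed polyhedra, with face poset $\operatorname{Up}(\tau)$. A nonempty slice of $C_\sigma$ is bounded exactly when $h>0$ on $C_\sigma\setminus\{0\}$, that is, when $\sigma\in\operatorname{Asc}(\tau)$.

An unbounded pointed polyhedron deformation retracts onto its boundary. Applying this in order of decreasing dimension retracts the slice onto its bounded subcomplex. Hence $\operatorname{Asc}(\tau)$ is contractible. The same argument, applied to the slice of a single cone, shows that $\{\kappa\in\operatorname{Asc}(\tau):\kappa\subseteq\sigma\}$ is contractible for each $\sigma\in\operatorname{Up}(\tau)$. Quillen's fibre lemma gives $\operatorname{Up}(\tau)\simeq\operatorname{Asc}(\tau)$. ∎

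**Lemma 2.** *Suppose $W\subseteq\Sigma$ satisfies $\sigma\in W\iff\sigma^-\in W$ for all cells $\sigma$.*

(a) *If $W$ is a subcomplex, then $H_*(W;\mathbb Z)\cong H_*(W|P^+;\mathbb Z)$.*

(b) *If $W$ is closed under passing to larger cells, then $W\simeq W|P^-$.*

*Proof.* (a) The relative cellular chain complex of $(W,W|P^+)$ has as basis the cells $\sigma\in W$ with $\sigma^-\not\subseteq P^+$. Group these cells according to $\tau=\sigma^-$. Order the groups by decreasing height of $\tau$, and at equal height by increasing dimension of $\tau$.

If $\kappa\subseteq\sigma$, then either $\kappa^-$ is higher than $\sigma^-$, or $\kappa^-\subseteq\sigma^-$. So this order defines a filtration by subcomplexes. By hypothesis, the group of $\tau$ is all of $\{\tau\}\cup\operatorname{Asc}(\tau)$. The corresponding quotient is, up to a shift, the augmented cellular chain complex of $\operatorname{Asc}(\tau)$. This is exact by Lemma 1, so the relative homology vanishes.

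(b) Deleting an element of a finite poset preserves the homotopy type if the elements strictly below it, or those strictly above it, form a contractible poset. Let $c_0<c_1<\cdots$ be the heights of the vertices, and let $W_r=\{\sigma\in W:\min_\sigma h\le c_r\}$.

First delete from $W_r$ the nonhorizontal cells $\sigma$ with $\min_\sigma h=c_r$, in order of decreasing dimension. When $\sigma$ is deleted, the elements below it are its proper faces $\kappa\in W$ that meet $\sigma^-$. The order-preserving maps
$$\kappa\ \supseteq\ \kappa\cap\sigma^-=\kappa^-\ \subseteq\ \sigma^-$$
stay in this poset and contract it. For $r=0$, what remains after these deletions is $W|P^-$.

For $r\ge1$, next delete the horizontal cells $\tau$ of height $c_r$, again in order of decreasing dimension. When $\tau$ is deleted, the elements above it are all the cells $\sigma\supset\tau$ with $\min_\sigma h<c_r$. They form a contractible poset by Lemma 1, applied to $-h$. What remains is $W_{r-1}$. Hence $W\simeq W_0\simeq W|P^-$. ∎

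## 3. Proofs of Theorem A and Corollary B

Let $\Sigma$ be permutohedral. For a function $f$ on the vertices, write $f(\sigma)$ for its maximum over the vertices of $\sigma$.

**Lemma 3.** *Let $f$ be $j$-monotone, let $j\in S\subseteq[d]$, and let $\tau$ be the face of a cell $\sigma$ on which $x(S)$ is maximal. Then $f(\tau)=f(\sigma)$.*

*Proof.* Let $v$ be a vertex of $\sigma$ maximizing $x(S)+x_j$. The functions $x(S)$ and $x_j$ never take values of opposite sign on a root. So no edge of $\sigma$ leaving $v$ increases either function, and $v$ maximizes both on $\sigma$. In particular $v\in\tau$. Every vertex of $\sigma$ is joined to $v$ by an edge path along which $x_j$ does not decrease. Hence $f(v)=f(\sigma)$. ∎

### Proof of Theorem A(1)

We use induction on $d$. If $d=1$, then $P$ is a point. Let $d\ge2$, let $W$ be $\Sigma_{\le b}$ or $\Sigma_{\ge b}$, and assume $W\ne\emptyset$.

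Let $W_j\supseteq W$ be defined by only those inequalities that involve coordinates of colour $j$. Let $K_j$ be its order complex. We must show that $K_1\cap\dots\cap K_d$ is acyclic.

*Proper subfamilies.* Let $\emptyset\ne J\subsetneq[d]$ and $W_J=\bigcap_{j\in J}W_j$. Choose $i\notin J$ and take $h=x_i$. The face $\sigma^-$ maximizes $x([d]\setminus\{i\})$ on $\sigma$. By Lemma 3, the labels of $\sigma$ and $\sigma^-$ agree in all colours other than $i$. So Lemma 2 applies, and $W_J$ has the homology of $W_J|F$, where $F=P^+$ or $F=P^-$.

The coordinate $x_i$ is constant on $F$. Deleting it makes $\Sigma|F$ a permutohedral subdivision in $\mathbb R^{d-1}$. The coordinates of $m$ with colours in $J$ form a monotone labeling of it. By induction, $W_J|F$ is empty or acyclic. Since $W_J\ne\emptyset$, the complex $\bigcap_{j\in J}K_j$ is acyclic.

*The whole family.* Put
$$D_r=(K_1\cup\dots\cup K_r)\cap K_{r+1}\cap\dots\cap K_d .$$
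For $r\ge2$ we have $D_r=E\cup E'$ and $D_{r-1}=E\cap E'$, where
$$E=(K_1\cup\dots\cup K_{r-1})\cap K_{r+1}\cap\dots\cap K_d,\qquad E'=K_r\cap\dots\cap K_d.$$
The complex $E'$ is acyclic, since it omits $K_1$. The complex $E$ is a union of complexes all of whose intersections are acyclic, since they omit $K_r$. So $E$ is acyclic too. The Mayer–Vietoris sequence gives $\tilde H_q(D_{r-1})\cong\tilde H_{q+1}(D_r)$. Therefore
$$\tilde H_q(K_1\cap\dots\cap K_d)\cong\tilde H_{q+d-1}(K_1\cup\dots\cup K_d).$$
The union is a subcomplex of the barycentric subdivision of $\Sigma$, which is contractible and has dimension at most $d-1$. Such a subcomplex has no nonzero cycles in degrees $\ge d-1$. So the right side vanishes for all $q\ge0$. ∎

### Proof of Theorem A(2) and (3)

Part (2) follows from (1) and the Bayer–Sturmfels criterion.

For (3), we first check that the label of each dual cell is the maximum of the labels of its vertices. Let $\sigma$ be an interior cell that is not maximal, and let $f$ be a coordinate of $m$, of colour $j$. The linear space parallel to $\sigma$ is spanned by roots, so it is cut out by equations of the form $x(S)=0$. Hence some $x(S)$ is constant on $\sigma$ but not on $P$. Replacing $S$ by its complement if necessary, we may assume $j\in S$.

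As $\sigma$ is interior, Lemma 1 applies with $h=-x(S)$. It gives a cell $\pi\supsetneq\sigma$ on which $x(S)$ is maximized exactly along $\sigma$. By Lemma 3, $f(\pi)=f(\sigma)$. Repeating this, we reach a maximal cell containing $\sigma$ with the same value of $f$, as required.

Now fix $b$, let $U=\Sigma_{\ge u-b}$, and let $U^\circ$ be the set of interior cells in $U$. The barycentric subdivision of $(\Sigma^*)_{\le b}$ is the order complex of $U^\circ$.

For a set of cells closed under passing to larger cells, the union of their relative interiors is open in $P$ and deformation retracts onto the order complex. For $U$, this open set is a manifold with boundary, and for $U^\circ$ it is the interior of that manifold. So $U^\circ\simeq U$, which is empty or acyclic by (1). ∎

### Proof of Corollary B

A mixed subdivision is permutohedral. Write each vertex as $v=v^1+\dots+v^n$ according to its summands. Along an edge $uv$, each $v^k-u^k$ is a nonnegative multiple of $v-u$. So $v\mapsto v^k_j$ is $j$-monotone. The maximum of this function on $\sigma$ is attained at any vertex maximizing $x_j$, and it equals $1$ exactly when $j\in A_k(\sigma)$. Thus both the fine and the coarse type are monotone labelings, and Theorem A gives all four resolutions.

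Both types have total degree $\sum_k|A_k(\sigma)|$. This increases strictly along proper inclusions of cells, so all four resolutions are minimal. ∎

## 4. Proof of Theorem C

The polygon $-(\alpha\Delta_{\{i,j,k\}}+\beta\Delta_{\{j,k\}})$ has the same coordinatewise maximum as its edge $-(\alpha+\beta)\Delta_{\{j,k\}}$. So such a cell prevents minimality.

For the converse we use standard facts about a generalized permutohedron $\sigma$ [Fu]. The function $\rho(S)=\max_\sigma x(S)$ is submodular, and $\sigma$ is its base polytope
$$\{x:\ x(S)\le\rho(S)\text{ for all }S,\ \ x([d])=\rho([d])\}.$$
For a chain $\emptyset=S_0\subset\dots\subset S_q=[d]$, the face on which all $x(S_l)$ are maximal is the product of the base polytopes of the functions
$$T\mapsto\rho(S_{l-1}\cup T)-\rho(S_{l-1}),\qquad T\subseteq S_l\setminus S_{l-1}.$$

For disjoint $A,B$ put $\delta(A,B)=\rho(A)+\rho(B)-\rho(A\cup B)$. By submodularity, $\delta$ is nonnegative and nondecreasing in each argument.

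Suppose a facet $\tau$ of a cell $\sigma$ has $a(\tau)=a(\sigma)$. Choose $S$ such that $\tau$ is the face maximizing $x(S)$. Since $x(S)$ is not constant on $\sigma$, we have $\delta(S,[d]\setminus S)>0$. For $j\notin S$, some point of $\tau$ maximizes $x_j$ on $\sigma$, so $\delta(S,\{j\})=0$.

Choose an inclusion-minimal pair $A\subseteq S$, $B\subseteq[d]\setminus S$ with $\alpha:=\delta(A,B)>0$. Then $A\neq\emptyset$ and $|B|\ge2$. Pick $i\in A$ and distinct $j,k\in B$. Put $K=(A\cup B)\setminus\{i,j,k\}$, and let $r(T)=\rho(K\cup T)-\rho(K)$ for $T\subseteq\{i,j,k\}$. Since $\delta$ vanishes on all smaller pairs,
$$r(ij)=r(i)+r(j),\qquad r(ik)=r(i)+r(k),\qquad r(ijk)=r(i)+r(jk)-\alpha .$$

Take a chain that adds the elements of $K$ one at a time, then $\{i,j,k\}$ at once, and then the remaining elements one at a time. It shows that a translate of the base polytope of $r$ is a face of $\sigma$. Let $\beta=r(j)+r(k)-r(jk)\ge0$. In the coordinates $z_l=r(l)-x_l$, this base polytope is
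$$\{z\ge0:\ z_i+z_j+z_k=\alpha+\beta,\ z_j+z_k\ge\beta\}=\alpha\Delta_{\{i,j,k\}}+\beta\Delta_{\{j,k\}}.$$
So $\Sigma$ has a cell of the excluded shape. ∎

## 5. Proof of Theorem D

We use the following fact [Po, Prop. 14.12]: every lattice point of $\Delta_{A_1}+\dots+\Delta_{A_n}$ is a sum of vertices of the summands. If the sum is direct, such a point is a vertex. Hence the vertices of a fine mixed subdivision of $P_G$ are exactly the exponents of the generators of $\prod_k\langle y_j:j\in G_k\rangle$.

Write $|\cdot|$ for the coordinate sum. The cells of a fine mixed subdivision satisfy
$$|a(\sigma)|=n+\dim\sigma. \tag{1}$$
With Corollary B, this gives the "if" direction.

Conversely, suppose that $\Sigma$ supports a linear resolution. Then (1) holds for all cells. We first determine the shapes of the cells and then number their summands consistently. For $P=n\Delta$, the numbering step is a case of [Sa, Theorem 2.6]. Here $P$ is not known in advance, and we use a different argument.

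### Step 1: edges and polygons

By (1), the endpoints of every edge differ by a root. The edge vectors around a 2-cell are therefore distinct roots in a plane, with sum zero. So the cell is a parallelogram, or a translate of $\Delta_{\{i,j,k\}}$, of $-\Delta_{\{i,j,k\}}$, or of the hexagon $\Delta_{\{i,j\}}+\Delta_{\{i,k\}}+\Delta_{\{j,k\}}$.

In the last two cases $|a(\sigma)|-n$ equals $1$ and $3$ respectively, contradicting (1). So every 2-cell is a parallelogram or a translate of some $\Delta_{\{i,j,k\}}$.

### Step 2: every cell is simple

Let $v$ be a vertex of a cell $\sigma$. Draw an arc $p\to q$ on $[d]$ for each edge of $\sigma$ from $v$ to $v+e_q-e_p$. These edges span the extreme rays of a pointed cone. So the digraph is acyclic, and no arc joins the ends of a longer directed path.

Consider two arcs $i\to j$ and $k\to j$. They are the only directed paths between distinct elements of $\{i,j,k\}$, so contracting them leaves an acyclic digraph. Hence there is $w\in\mathbb R^d$ with $w_i=w_j=w_k$ and with $w_p>w_q$ for every other arc $p\to q$. The face of $\sigma$ maximizing $w$ is a 2-face spanned by the two given edges. In a translate of $\Delta_{\{i,j,k\}}$, the two arcs at a vertex share their tail. So this face is a parallelogram.

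Let $g_j$ be the number of arcs with head $j$. By the previous paragraph, following one of these edges increases $x_j$ by one and leads to a vertex with at least $g_j-1$ arcs with head $j$. By induction, $a(\sigma)_j\ge v_j+g_j$. Summing over $j$ and using (1), we find that at most $\dim\sigma$ edges of $\sigma$ contain $v$. So $\sigma$ is simple.

### Step 3: every cell is a direct sum of simplices

The following argument is standard for simple polytopes with such 2-faces. By Euler's formula, each 3-face is a tetrahedron, a triangular prism or a parallelepiped. Each of these is determined by its three 2-faces at any vertex, and the number of triangles among those three is never two.

Assume $\dim\sigma\ge2$ and fix a vertex $v$ of $\sigma$. By the last remark, being equal or spanning a triangular face is an equivalence relation on the edge vectors at $v$. Let
$$\sigma'=v+\sum_{\text{classes }E}\operatorname{conv}(E\cup\{0\}).$$
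This sum is direct, and $\sigma$ and $\sigma'$ have the same 2-faces at $v$.

If they have the same 2-faces at a common vertex $u$, they have the same 3-faces there. They then have the same 2-faces at each neighbour $u'$, because every 2-face at $u'$ lies in a face of dimension at most three that contains $u$. By connectivity, $\sigma=\sigma'$.

The arcs in one class share their tail. So every cell, of any dimension, is a direct sum
$$\sigma=\mu(\sigma)+\sum_{A\in N(\sigma)}\Delta_A,\qquad |A|\ge2,\qquad \mu_i(\sigma)=\min\nolimits_\sigma x_i .$$
The set $N(\sigma)$ is determined by $\sigma$, and $|N(\sigma)|+|\mu(\sigma)|=n$.

A face $\tau$ of $\sigma$ arises by shrinking each $A\in N(\sigma)$ to a nonempty subset. Identify $N(\tau)$ with the set of those $A$ that keep at least two elements. Let $M_i(\tau,\sigma)$ be the set of those that shrink to $\{i\}$. Then $|M_i(\tau,\sigma)|=\mu_i(\tau)-\mu_i(\sigma)$, and for $\kappa\subseteq\tau\subseteq\sigma$,
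$$N(\sigma)=N(\tau)\sqcup\bigsqcup_iM_i(\tau,\sigma),\qquad M_i(\kappa,\sigma)=M_i(\kappa,\tau)\sqcup M_i(\tau,\sigma). \tag{2}$$

### Step 4: tracking the point summands

We regard $\mu(\sigma)$ as a sum of point summands, of which $\mu_i(\sigma)$ are equal to $e_i$. The task is to tell these equal summands apart.

A *local system* on a poset assigns a set to each element and a bijection to each order relation, compatibly with composition. A *section* is a choice of one element from each set, compatible with the bijections. On a contractible poset, evaluating sections at any element is a bijection, because the associated covering space is trivial.

Fix $i$, and take $h=x_i$ in the notation $\sigma^-$. We construct sets $R_i(\sigma)$ of size $\mu_i(\sigma)$ and bijections
$$\phi_{\tau\sigma}:R_i(\tau)\to R_i(\sigma)\sqcup M_i(\tau,\sigma)\qquad(\tau\subseteq\sigma)$$
such that
$$\phi_{\kappa\sigma}=(\phi_{\tau\sigma}\sqcup\mathrm{id})\circ\phi_{\kappa\tau}\qquad(\kappa\subseteq\tau\subseteq\sigma). \tag{3}$$

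We use induction on $c=\mu_i(\tau)$. If $c=\min_Px_i$, take $R_i(\tau)=\{1,\dots,c\}$ and identity maps. Otherwise let
$$L(\tau)=\{\pi\supseteq\tau^-:\mu_i(\pi)<c\}.$$
This poset is contractible by Lemma 1, applied to the cell $\tau^-$ and the function $-x_i$. By (2) and the inductive case of (3), the $c$-element sets $R_i(\pi)\sqcup M_i(\tau^-,\pi)$ form a local system on $L(\tau)$. Define $R_i(\tau)$ to be its set of sections.

For $\sigma\supseteq\tau$, define $\phi_{\tau\sigma}$ as follows.

* If $\mu_i(\sigma)<c$, then $\sigma\in L(\tau)$ and $M_i(\tau^-,\sigma)=M_i(\tau,\sigma)$. Let $\phi_{\tau\sigma}$ be evaluation at $\sigma$.
* If $\mu_i(\sigma)=c$, then $M_i(\tau,\sigma)=\emptyset$ and $\tau^-\subseteq\sigma^-$. So $L(\sigma)\subseteq L(\tau)$. The two local systems agree on $L(\sigma)$, since $M_i(\tau^-,\sigma^-)=\emptyset$. Let $\phi_{\tau\sigma}$ be restriction of sections.

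Both maps are bijections. It remains to check (3) when $\mu_i(\kappa)=c$. If $\mu_i(\sigma)=c$, it says that restrictions compose. If $\mu_i(\tau)=c>\mu_i(\sigma)$, it says that restriction commutes with evaluation. If $\mu_i(\tau)<c$, it is the defining property of a section. This completes the construction.

### Step 5: numbering the summands

Put $T(\sigma)=N(\sigma)\sqcup\bigsqcup_iR_i(\sigma)$. By (2) and (3), these $n$-element sets form a local system on the contractible poset $\Sigma$. Number its sections $1,\dots,n$.

Set $A_k(\sigma)=A$ if section $k$ takes the value $A\in N(\sigma)$, and set $A_k(\sigma)=\{i\}$ if its value lies in $R_i(\sigma)$. Then $\sigma=\sum_k\Delta_{A_k(\sigma)}$ is a direct sum, and $A_k(\tau)\subseteq A_k(\sigma)$ for $\tau\subseteq\sigma$.

Finally, let $G_k$ be the union of the sets $A_k(v)$ over all vertices $v$. It contains every $A_k(\sigma)$. Let $w\in\mathbb R^d$ have distinct coordinates, and let $v^*$ be the unique vertex maximizing $w$ on $P$. Every vertex of $\Sigma$ is joined to $v^*$ by a $w$-increasing edge path. Each step of such a path replaces one summand $e_i$ by some $e_j$ with $w_j>w_i$. So the $k$-th summand of $v^*$ maximizes $w$ on $\Delta_{G_k}$.

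Thus the support functions of $P$ and $P_G$ agree on a dense set. Hence $P=P_G$, and $\Sigma$ is a fine mixed subdivision of it. ∎

## 6. Proof of Theorem E

The vertices of a fine mixed subdivision of $n\Delta$ are all the lattice points, so their types form a lift. By Corollary B, the fine type ideal has a linear resolution, and its multigraded Betti numbers list the types of all cells. So the map is well defined and injective.

We prove surjectivity by induction on $d$, the case $d=1$ being trivial. Suppose $J=J_{\mathcal T}$ has a linear resolution.

**A complex supporting the resolution.** Here we follow the usual description of linear strands; compare [AV]. The ideal $J_0=\prod_k\langle y_{k1},\dots,y_{kd}\rangle$ has a linear resolution supported on the product of $n$ copies of $\Delta$. We call the faces $A_1\times\dots\times A_n$ of this product *boxes*. They have distinct multidegrees.

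Since $\operatorname{Tor}_{q+1}(J_0/J,\Bbbk)$ vanishes in degree $n+q$, the inclusion $J\subseteq J_0$ is injective on Tor. Both resolutions are linear, so the multigraded comparison map identifies the resolution of $J$ with the subcomplex spanned by a set $X$ of boxes. Thus $X$ is a polytopal complex with vertex set $\mathcal T$. It is acyclic over $\Bbbk$, and hence over $\mathbb Q$.

Let $\psi:X\to n\Delta$ be the summation map. It is injective on vertices. Therefore the bipartite graph $\{(k,j):j\in A_k\}$ of each box in $X$ is a forest, since a cycle would give two vertices with the same sum. So $\psi$ maps each box affinely and bijectively onto a direct sum $\sum_k\Delta_{A_k}$. Call the images of the $(d-1)$-dimensional boxes of $X$ *tiles*.

**The tiles cover $n\Delta$ with weights.** The boxes of $X$ that omit a given letter $j\in[d]$ support a linear resolution of the ideal of the restricted lift. By induction and Corollary B, they are the cells of a fine mixed subdivision of the facet $x_j=0$. As $j$ varies, these fit together to form a subdivision of $\partial(n\Delta)$.

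Let $z$ be its fundamental cycle, regarded as a cycle in $X$. Then $z=\partial\gamma$ for a rational chain $\gamma=\sum_B\gamma_B[B]$, where each $(d-1)$-dimensional box $B$ is oriented by $\psi$. The chain $\psi_*\gamma$ lies in the affine hull of $n\Delta$ and has the same boundary as $n\Delta$. So almost everywhere
$$\sum_B\gamma_B\,\mathbf 1_{\psi(B)}=\mathbf 1_{n\Delta}. \tag{4}$$

**All weights equal one.** The graph of a $(d-1)$-dimensional box $B$ of $X$ is a spanning tree on $[n]\sqcup[d]$. Let $p_j+1$ be the degree of $j\in[d]$ in this tree. Root the tree at $j$, and let each $k\in[n]$ choose its parent. This gives a vertex of $B$ with sum $p+e_j$. Hence $p+\Delta\subseteq\psi(B)$.

Suppose a tile $\psi(B')$ meets the interior of $p+\Delta$. The facets of a tile lie on hyperplanes $x(S)=\text{integer}$, and these do not cut that interior. So $\psi(B')$ contains $p+\Delta$.

All lattice points of a tile are vertices of it, and $\psi$ is injective on $\mathcal T$. Therefore $B'$ contains the $d$ vertices of $B$ found above. The common face $B\cap B'$ then has dimension $d-1$, so $B'=B$. Evaluating (4) inside $p+\Delta$ gives $\gamma_B=1$. Consequently the tiles cover $n\Delta$ and have disjoint interiors.

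**The tiles form a mixed subdivision.** Since $\partial\gamma=z$, each facet of a tile that is not in $\partial(n\Delta)$ is a facet of a second tile. Let $x\in n\Delta$. A generic path in a small convex neighbourhood of $x$ connects any two tiles containing $x$ through shared facets containing $x$. So all tiles containing $x$ have the same smallest face containing $x$. Taking $x$ in the relative interior of the intersection of two tiles shows that this intersection is a common face.

Thus the tiles and their faces form a subdivision. Each cell is the image of a unique box of $X$, because $\psi$ is injective on $\mathcal T$. These boxes make it a fine mixed subdivision. Its vertices are all the lattice points of $n\Delta$, so its fine type ideal is $J$. ∎
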